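\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\NC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{On the Least Non-Commutative\\ Pay-off Induced Quantum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Witte's pay-off induced quantum games an arbiter keeps $K$ move counters, and the pay-off operators are built from the associated step operators. Witte showed by a dimension count that a bilinear game with $2K$ pay-offs is non-commutative when $K=2$. We determine how much non-commutativity is forced for every $K$. The squared commutator norms of $M$ orthonormal pay-off matrices add up to at least $(M-1)(M-K)/(K-1)$. For $M=2K$ this is the exact minimum for every $K\ge2$. For all $K\le M\le K^2$ it is the minimum up to a factor $1+4/\sqrt K$. The lower bound extends to every compact simple Lie algebra.

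Non-commutativity also forces the arbiter to add noise when paying all players at once. We bound this noise in every round, exhibit cases of equality, and bound its rate of growth in the classical limit.
\end{abstract}

\section{Introduction}

The first quantum games \cite{Meyer,EWL} gave the players quantum strategies but read all pay-offs from a single measurement, so that their pay-off operators commute. Witte \cite{Witte,WitteG} proposed to start from pay-off operators that need not commute and to let their algebra generate the game. He considered an arbiter with $K$ move counters and at least $2K$ pay-off operators, one of which may be the arbiter's own. From the inequality $K^2-1<2K$ he concluded that the games with $K=1,2$ are non-commutative, and he analysed the $su(2)$ game arising for $K=2$. General compact Lie algebras and the classical limit were left for further study.

Commuting hermitian $K\times K$ matrices can be diagonalised together, so more than $K$ independent ones never commute. This says nothing about size. A large game might be so nearly commutative that the difference is negligible. The question is therefore how small the commutators can be made.

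The sharp commutator inequalities in the literature bound these norms from above. They include the B\"ottcher--Wenzel and DDVV inequalities and their extensions to Lie algebras \cite{BW,DDVV,Fox}. Large matrix spaces whose commutators have small rank are studied in \cite{ORS}. Kostant \cite{Kostant} characterised the exactly commutative subspaces of a semisimple Lie algebra by a Casimir eigenvalue. We know of no earlier solution of the minimum problem for norms.

Let $\NC_{\min}(K,M)$ be the least value of $\sum_{a<b}\|[X_a,X_b]\|^2$ over $M$ hermitian $K\times K$ matrices that are orthonormal for the Hilbert--Schmidt norm. Our main results are
\begin{equation}
\NC_{\min}(K,2K)=\frac{K(2K-1)}{K-1}\qquad\text{for every }K\ge2,
\end{equation}
and, for every $K\le M\le K^2$,
\begin{equation}\label{L}
L\le\NC_{\min}(K,M)\le\Big(1+\frac4{\sqrt K}\Big)L,\qquad
L=L(K,M)=\frac{(M-1)(M-K)}{K-1}.
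\end{equation}
The lower bound comes from an exact formula, which also contains two known gap theorems, those of Weiner \cite{Weiner} and of Fickus, Jasper and Mixon \cite{FJM}. We then show that the same sum of commutators bounds the noise of any fair simultaneous payment. In the first round this sharpens the Gill--Massar bound \cite{GM} at the maximally mixed state.

Section 2 fixes the class of games and Section 3 derives the lower bound. Section 4 constructs games that attain or approach it. Section 5 treats compact Lie algebras, and Section 6 the arbiter's noise and the classical limit. Each theorem is stated at the end of its derivation.

\section{Bilinear Quantum Games}

Let $K\ge2$. The arbiter has bosonic step operators with $[\alpha_{-i},\alpha_{+j}]=\delta_{ij}$ and counters $N_i=\alpha_{+i}\alpha_{-i}$, for $i,j=1,\dots,K$. The states of round $n$ form the space $\mathcal H_n=\mathrm{Sym}^n\mathbb C^K$ on which $\sum_iN_i=n$. Up to a constant, a bilinear pay-off that preserves the round has the form
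\begin{equation}
\pi(X)=\sum_{i,j}X_{ij}\,\alpha_{+i}\alpha_{-j},\qquad X=X^\dagger .
\end{equation}
On $\mathcal H_n$ this is the sum of $n$ copies of $X$, so $[\pi(X),\pi(Y)]=\pi([X,Y])$. The identity matrix $\one$ gives the arbiter's total count.

\subsection{The size of non-commutativity}

Commutators can be made small by shrinking the stakes or by giving players nearly equal pay-offs, so a normalisation is needed. A \emph{game with $M$ pay-offs} will mean a real $M$-dimensional space $V$ of hermitian matrices, with a basis satisfying $\Tr X_aX_b=\delta_{ab}$. We write $\pi_a=\pi(X_a)$ and define
\begin{equation}
\NC(V)=\sum_{a<b}\|[X_a,X_b]\|^2,\qquad \|X\|^2=\Tr X^\dagger X .
\end{equation}
The sum is unchanged by orthogonal recombinations of the $X_a$, so it depends only on $V$. For a non-orthonormal basis whose Gram matrix has least eigenvalue $\gamma$, diagonalising that matrix shows that the sum is at least $\gamma^2\NC(V)$.

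Let $F$ be the swap on $\mathbb C^K\otimes\mathbb C^K$. An orthonormal basis $Y_b$ of all traceless hermitian matrices satisfies
\begin{equation}\label{complete}
\sum_bY_b\otimes Y_b=F-\frac1K .
\end{equation}
It follows that, for traceless $X$ and on $\mathcal H_n$ respectively,
\begin{equation}\label{casimir}
\sum_b\|[X,Y_b]\|^2=2K\|X\|^2,\qquad
\sum_b\pi(Y_b)^2=\frac{n(n+K)(K-1)}{K}.
\end{equation}
Let $\tau_n$ be the normalised trace on $\mathcal H_n$. By unitary invariance, $\tau_n(\pi(X)^\dagger\pi(X))$ is a fixed multiple of $\|X\|^2$ for traceless $X$, and (\ref{casimir}) determines the multiple. Hence
\begin{equation}\label{rounds}
\sum_{a<b}\tau_n\big([\pi_a,\pi_b]^\dagger[\pi_a,\pi_b]\big)=\frac{n(n+K)}{K(K+1)}\,\NC(V).
\end{equation}
A game that minimises $\NC$ therefore minimises the mean square commutator in every round.

Every $V$ contains a traceless subspace $W$ of dimension $m=M-1$, and
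\[
\NC(V)\ge\NC(W)=\NC(\mathbb R\one\oplus W).
\]
So $\NC_{\min}(K,M)$ is the minimum of $\NC(W)$ over such subspaces. They describe $m$ players together with the arbiter.

\section{Non-commutativity forced by the number of players}

\subsection{An exact formula}

Let $X_1,\dots,X_m$ be an orthonormal basis of a traceless space $W$, and put
\begin{equation}
S=\sum_aX_a^2,\qquad T=\sum_aX_a\otimes X_a .
\end{equation}
The operator $T$ commutes with $F$. Let $T_-$ be its restriction to the antisymmetric tensors, a space of dimension $K(K-1)/2$. We will split $S$ and $T_-$ into scalar and traceless parts, as is done for curvature tensors in the Gauss equation.

For hermitian matrices $\|[X,Y]\|^2=2\Tr X^2Y^2-2\Tr XYXY$. Also $\Tr(A\otimes B)F=\Tr AB$, and orthonormality gives $\Tr T^2=m$. Thus
\begin{equation}
\NC(W)=\Tr S^2-\Tr T^2F=\|S\|^2-m+2\|T_-\|^2 .
\end{equation}
We have $\Tr S=m$. Since the $X_a$ are traceless, we also have $\Tr T_-=\frac12(\Tr T-\Tr TF)=-m/2$. The scalar parts therefore contribute $m^2/K$ to $\|S\|^2$ and $m^2/(K(K-1))$ to $2\|T_-\|^2$. These add up to $m^2/(K-1)$, which proves the following.

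\begin{theorem}\label{T1}
Put $\ell(m)=m(m-K+1)/(K-1)$. Every traceless $W$ of dimension $m$ satisfies $\NC(W)=\ell(m)+\delta(W)$, where
\begin{equation}\label{defect}
\delta(W)=\Big\|S-\frac mK\Big\|^2+2\Big\|T_-+\frac m{K(K-1)}\Big\|^2 .
\end{equation}
In particular $\NC_{\min}(K,M)\ge\ell(M-1)=L(K,M)$.
\end{theorem}

The two norms in (\ref{defect}) are the distances of $S$ and $T_-$ from the scalars. We call $W$ \emph{extremal} if both vanish, and write $\delta_m$ for the least value of $\delta$ in dimension $m$.

\subsection{Combining games}

We will use four rules.
\begin{itemize}
\item[(i)] The traceless matrices that are diagonal in a given orthonormal basis form an extremal space, because $\NC=0=\ell(K-1)$.
\item[(ii)] An orthogonal sum of extremal spaces is extremal, because $S$ and $T$ are additive.
\item[(iii)] The complement $W^\perp$ within the traceless matrices has $\delta(W^\perp)=\delta(W)$. Indeed, by (\ref{complete}), $S$ and $T_-$ are scalar for $W\oplus W^\perp$.
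\item[(iv)] For $m<K^2-1$ we have $\delta_{m+1}\le\delta_m+(K-2)/(K-1)$.
\end{itemize}
To prove (iv), take a minimising $W$ and adjoin one element of an orthonormal basis of $W^\perp$. By (\ref{casimir}) and Theorem \ref{T1}, the increase of $\NC$, averaged over the choice of this element, is
\begin{equation}
\frac{2Km-2\NC(W)}{K^2-1-m}\le\frac{2Km-2\ell(m)}{K^2-1-m}=\frac{2m}{K-1}.
\end{equation}
Subtracting $\ell(m+1)-\ell(m)=(2m+1)/(K-1)-1$ gives the rule.

\section{The least non-commutative games}

\subsection{Difference games}

Label the counters by a $K$-element subset $D$ of the cyclic group $\mathbb Z_v$. Let $e_{xy}$ be the matrix units, and for $g\in\mathbb Z_v$ put
\begin{equation}
U_g=\sum_{x,y\in D,\ x-y=g}e_{xy},\qquad r(g)=\|U_g\|^2 .
\end{equation}
Thus $r(g)$ counts the representations of $g$ as a difference. Its mean over $g\neq0$ is $\lambda=K(K-1)/(v-1)$. The $U_g$ are mutually orthogonal, with $U_g^\dagger=U_{-g}$ and $U_0=\one$.

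Let $G=-G$ be a set of non-zero elements with $r(g)>0$. The hermitian matrices in the complex span of $\{U_g:g\in G\}$ form a real space $W_G$ of dimension $|G|$. They all have zero diagonal. The sum $\sum u\otimes u^\dagger$ is the same for every orthonormal basis $\{u\}$ of the complex span, so
\begin{equation}\label{TG}
T=\sum_{g\in G}\frac{U_g\otimes U_{-g}}{r(g)},\qquad
S=\sum_{g\in G}\frac{U_gU_{-g}}{r(g)} .
\end{equation}

We compare these with the operators
\[
T^0=\frac1\lambda\sum_{g\ne0}U_g\otimes U_{-g},\qquad
S^0=\frac1\lambda\sum_{g\ne0}U_gU_{-g}.
\]
The $((x,x'),(y,y'))$ entry of $\sum_{g\in\mathbb Z_v}U_g\otimes U_{-g}$ is $1$ if $x+x'=y+y'$ and $0$ otherwise. It is symmetric in $y,y'$, so this sum annihilates the antisymmetric tensors. Moreover, $U_gU_{-g}$ is the diagonal projector onto those $x\in D$ with $x-g\in D$. Hence, for every $D$,
\begin{equation}\label{T0}
T^0_-=-\frac1\lambda,\qquad S^0=\frac{K-1}\lambda .
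\end{equation}
If $r(g)=\lambda$ for all $g\ne0$, that is, if $D$ is a difference set, then $W_G$ with $G=\mathbb Z_v\setminus\{0\}$ is extremal. Difference sets are a familiar source of optimal frames \cite{XZG}, and such frames have been combined with the standard basis in \cite{BH}. We use the same combination next.

\subsection{The game with $2K$ pay-offs}

Take $v=K+1$ and $D=\{1,\dots,K\}$. Then $r(g)=K-1$ for all $g\ne0$, so we obtain an extremal space of dimension $K$. It is orthogonal to the diagonal matrices. Rules (i) and (ii) now give an extremal space of dimension $2K-1$.

\begin{theorem}\label{T2}
For every $K\ge2$,
\[
\NC_{\min}(K,2K)=\frac{K(2K-1)}{K-1}.
\]
The minimum is attained by the game spanned by the counters $N_1,\dots,N_K$ and the hermitian combinations of
\[
\sum_{\substack{1\le x,y\le K\\ x-y\equiv g\ (\mathrm{mod}\ K+1)}}\alpha_{+x}\alpha_{-y},\qquad g=1,\dots,K .
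\]
\end{theorem}

For $K=2$ this is the $su(2)$ game of \cite{Witte}, which is thus the first member of an infinite family of optimal games. If one asks for $2K$ players in addition to the arbiter, with $K\geq3$, rule (iv) shows that the minimum exceeds $2K(K+1)/(K-1)$ by less than $1$.

\subsection{Any number of players}

Let $K\le M\le K^2$, and write $m=M-1$ and $s=M-K$, so that $L=ms/(K-1)$. Rules (i) and (iv) give
\begin{equation}\label{up1}
\delta_m\le s=\frac{K-1}{M-1}\,L .
\end{equation}
This is small compared with $L$ only when $M$ is much larger than $K$. For smaller $M$ we use sets that are nearly difference sets. We already know that $\delta_m=0$ if $s\le1$, and by rule (iv) also if $K=2$. So assume $K\ge3$ and $s\ge2$.

Take $v=M$ and put
\begin{equation}
\epsilon_g=1-\frac{r(g)}\lambda,\qquad \eta=\sum_{g\ne0}\epsilon_g^2 .
\end{equation}
Choose $D$ uniformly among the $K$-element subsets. Then $r(g)$ counts how many of the $M$ ordered pairs $(x,x-g)$ lie in $D$, and $\E\,r(g)=\lambda$. If $2g\ne0$, each pair shares one point with two other pairs and is disjoint from the remaining $M-3$. If $2g=0$, it has the same points as one other pair and is disjoint from the remaining $M-2$. In these two cases
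\begin{equation}
\frac{\E\,r(g)^2}\lambda=1+\frac{2(K-2)+(K-2)(K-3)}{M-2}
\quad\text{and}\quad 2+\frac{(K-2)(K-3)}{M-3}.
\end{equation}
The variances of $r(g)$ are therefore
\[
\frac{\lambda s(s-1)}{(M-1)(M-2)}\qquad\text{and}\qquad\frac{2\lambda s(s-1)}{(M-1)(M-3)} .
\]
Summing over $g$, we find that $\E\,\eta$ equals $s(s-1)/(K(K-1))$ multiplied by $(M-1)/(M-2)$ for odd $M$, and by $(M-1)/(M-3)$ for even $M$. As $M\ge5$, we can fix a set $D$ with
\begin{equation}\label{eta}
\eta\le\frac53\,\frac{s(s-1)}{K(K-1)} .
\end{equation}

Keep only the frequent differences, $G=\{g\ne0:r(g)\ge\lambda/2\}$. Each discarded $g$ has $\epsilon_g>1/2$, so at most $4\eta$ are discarded. Put $\beta_g=1/r(g)-1/\lambda$ for $g\in G$, and $\beta_g=-1/\lambda$ for the discarded $g$. In both cases
\begin{equation}
\beta_g^2\,r(g)^2\le\epsilon_g^2,\qquad \beta_g^2\,r(g)\le\frac{2\epsilon_g^2}\lambda .
\end{equation}
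By (\ref{TG}), $T-T^0=\sum_{g\ne0}\beta_gU_g\otimes U_{-g}$, so $\|T-T^0\|^2\le\eta$. The matrix $S-S^0$ is diagonal, with entries $\sum_{y\in D\setminus\{x\}}\beta_{x-y}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\|S-S^0\|^2\le(K-1)\sum_{g\ne0}\beta_g^2\,r(g)\le\frac{2m}K\,\eta .
\end{equation}
Since $S^0$ and $T^0_-$ are scalars by (\ref{T0}), we get $\delta(W_G)\le(2m/K+2)\eta$. We restore the missing dimensions by rule (iv), at a cost of at most $4\eta$. Using $m\ge K$ and (\ref{eta}),
\begin{equation}\label{up2}
\delta_m\le\Big(\frac{2m}K+6\Big)\eta\le\frac{8m}K\,\eta\le\frac{14(M-K)}{K^2}\,L .
\end{equation}
The product of the factors multiplying $L$ in (\ref{up1}) and (\ref{up2}) is at most $14/K$. The smaller of them is thus less than $4/\sqrt K$.

Finally, suppose that $M\ge K^2-K+1$. Then $W^\perp$ has dimension $K^2-M\le K-1$ and can be chosen commutative. Rule (iii) gives $\delta_m=-\ell(K^2-M)$. We have proved the following.

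\begin{theorem}\label{T3}
For all $K\ge2$ and $K\le M\le K^2$,
\[
L\le\NC_{\min}(K,M)\le\Big(1+\min\Big\{\frac{14(M-K)}{K^2},\frac{K-1}{M-1}\Big\}\Big)L\le\Big(1+\frac4{\sqrt K}\Big)L .
\]
For $M\ge K^2-K+1$ the minimum is exactly $K(2M-K^2-1)$.
\end{theorem}

When $M/K$ stays bounded, the additive error is bounded independently of $K$.

\subsection{Further exact cases}

Two bases are mutually unbiased precisely when their spaces of traceless diagonal matrices are orthogonal. By rules (i) and (ii), $j$ such bases give $\NC_{\min}=L$ at $M=j(K-1)+1$. They exist for $j\le3$ in every dimension, and for $j\le K+1$ when $K$ is a prime power \cite{MW}. By rule (iii), equality at $M$ also gives equality at $K^2+1-M$.

An equiangular tight frame consists of $M$ rank-one projectors $p_i$ with scalar sum and equal pairwise overlaps. The matrices $p_i-1/K$ form a regular simplex spanning $M-1$ dimensions. For their span, $T$ is proportional to
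\[
\sum_i(p_i-1/K)^{\otimes2}=\sum_ip_i\otimes p_i-M/K^2 .
\]
Hence $S$ and $T_-$ are scalar, and the span is extremal.

Two known results follow. First, rule (iii) shows that $\delta_{M-1}>0$ for $K^2-K+1<M<K^2$, so no equiangular tight frame has such a size. This is the theorem of \cite{FJM}. Second, the complement of $K$ unbiased bases is extremal of dimension $K-1$. It is therefore commutative and supplies one more unbiased basis. This is the theorem of \cite{Weiner}.

\section{Games generated by compact Lie algebras}

Let $\mathfrak g$ be a compact simple Lie algebra of dimension $d$ and dual Coxeter number $h$. Normalise the invariant inner product so that the highest root has $(\theta,\theta)=2$. With $\rho$ the half-sum of the positive roots, we then have $(\theta,\rho)=h-1$. The Casimir operator has eigenvalue $(\mu,\mu+2\rho)$ on the representation of highest weight $\mu$. On $\mathfrak g$ itself this is $2h$.

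Define $\NC(W)$ as before for an $m$-dimensional subspace $W\subset\mathfrak g$. In any finite-dimensional unitary representation the trace form is a multiple of the inner product. So, as in (\ref{rounds}), $\NC(W)$ fixes the mean square commutator of the pay-offs in every such game space.

Kostant \cite{Kostant} applied the Casimir operator to the exterior product of a basis of $W$. We apply it to the orthogonal projector $P$ onto $W$, and then argue as in the eigenvalue bound for the edges inside a vertex subset of a graph \cite{AC}. Extend an orthonormal basis of $W$ to a basis $X_1,\dots,X_d$ of $\mathfrak g$, also orthonormal, and let $\Omega$ be the Casimir operator on $\mathrm{End}\,\mathfrak g$. The structure constants are totally antisymmetric, so
\begin{equation}
\langle P,\Omega P\rangle=\sum_c\|[\mathrm{ad}X_c,P]\|^2
=2\sum_{a\le m<b}\|[X_a,X_b]\|^2=4\big(hm-\NC(W)\big).
\end{equation}
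If $\mu$ is a highest weight in the complexification of $\mathfrak g\otimes\mathfrak g$, then $2\theta-\mu$ is a sum of positive roots. Therefore
\[
(2\theta,2\theta+2\rho)-(\mu,\mu+2\rho)=(2\theta-\mu,\,2\theta+\mu+2\rho)\ge0,
\]
and the largest eigenvalue of $\Omega$ is $(2\theta,2\theta+2\rho)=4(h+1)$. Also, $\Omega$ annihilates the identity, and $\|P-m/d\|^2=m-m^2/d$. Hence $hm-\NC(W)\le(h+1)(m-m^2/d)$.

\begin{theorem}\label{T4}
Every $m$-dimensional subspace $W$ of a compact simple Lie algebra satisfies
\[
\NC(W)\ge\frac{h+1}d\,m^2-m .
\]
Equality holds precisely when $P-m/d$ lies in the top eigenspace of $\Omega$. It is preserved by orthogonal sums and complements.
\end{theorem}

For $su(K)$ this is the bound $\ell(m)$. For any simply laced algebra of rank $k$ we have $d=k(h+1)$. The bound is then $m(m-k)/k$, and every orthogonal sum of Cartan subalgebras attains it.

For $so(N)$ with $N\ge5$, the bound $2m^2/N-m$ is attained whenever $N$ divides $2m$. Take a regular graph of degree $k=2m/N$ on $N$ vertices, and assign $e_{ij}-e_{ji}$ to each edge $ij$. These matrices are orthonormal for the normalised product $-\frac12\Tr XY$. Their brackets have norm $1$ for adjacent edges and vanish otherwise. So $\NC=N\binom k2=m(k-1)$, as required.

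Compactness is needed. The algebra $su(p,p)$, which arises in \cite{Witte} when half of $K=2p$ counters contribute negatively, contains a commutative subalgebra of dimension $p^2$. In a basis of two complementary isotropic subspaces it is the upper right block. For $p\ge8$ there are thus commutative games of this unbounded kind with $2K$ independent pay-offs.

\section{The arbiter's noise}

To pay everyone in round $n\geq 1$, the arbiter must perform one measurement with an outcome $x\in\mathbb R^M$. We describe it by a positive operator valued measure $\Pi$ on $\mathcal H_n$ with finite second moments. Call it \emph{fair} if $\int x_a\,\Pi(dx)=\pi_a$ for all $a$, so that every player receives the correct mean in every state. The operators
\begin{equation}\label{Delta}
\Delta_{ab}=\int(x_a-\pi_a)\,\Pi(dx)\,(x_b-\pi_b)=\int x_ax_b\,\Pi(dx)-\pi_a\pi_b
\end{equation}
form a positive semidefinite block matrix. The expectation of $\Delta_{aa}$ is the variance that the procedure adds to pay-off $a$. Define
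\begin{equation}
\nu_n(V)=\inf_{\Pi\ \mathrm{fair}}\ \sum_a\tau_n(\Delta_{aa}).
\end{equation}
Positivity of (\ref{Delta}) is the standard starting point of the Holevo and Nagaoka--Hayashi bounds \cite{Holevo,Conlon}, and of noise relations for two observables \cite{Ozawa}. We will test it against two explicit matrices.

\subsection{Noise from commutators}

Let $B$ be the hermitian block matrix $B_{ab}=[\pi_b,\pi_a]$. We claim that $B\le n$. For $n=1$, take vectors $u_a\in\mathbb C^K$ and set $\xi_{ijk}=\sum_b(X_b)_{ij}(u_b)_k$. Then
\begin{equation}
\sum_{a,b}u_a^\dagger B_{ab}u_b
=\sum_{i,j,k}\xi_{ijk}\overline{\xi_{kji}}-\Big|\sum_bX_bu_b\Big|^2
\le\|\xi\|^2=\sum_b|u_b|^2 .
\end{equation}
For general $n$, $B$ is the restriction of a sum of $n$ such operators, which proves the claim.

The integral on the right of (\ref{Delta}) is symmetric in $a,b$, while $B_{ab}$ is antisymmetric. Consequently
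\[
n\sum_a\tau_n(\Delta_{aa})\ge\sum_{a,b}\tau_n(B_{ba}\Delta_{ab})
=\sum_{a<b}\tau_n\big([\pi_a,\pi_b]^\dagger[\pi_a,\pi_b]\big),
\]
and (\ref{rounds}) gives
\begin{equation}\label{noise1}
\nu_n(V)\ge\frac{n+K}{K(K+1)}\,\NC(V).
\end{equation}
For $n=1$ and $V=\mathbb R\one\oplus W$, the Gill--Massar bound \cite{GM,Das} gives $\nu_1\ge L/K$. Inequality (\ref{noise1}) adds $\delta(W)/K$, so it is strictly stronger for every non-extremal $W$.

The game of Theorem \ref{T2} attains (\ref{noise1}) in the first round. Let $\omega=e^{2\pi i/(K+1)}$ and $\kappa=(2K-1)/(K-1)$. The matrices $q_j=K^{-1}\sum_{g=0}^K\omega^{jg}U_g$, for $0\le j\le K$, are rank-one projectors with sum $(K+1)/K$. Hence the operators
\[
\frac{e_{ii}}\kappa\quad(1\le i\le K),\qquad \frac{K^2q_j}{(K^2-1)\kappa}\quad(0\le j\le K)
\]
form a measurement. On the outcome with projector $p$, pay $\kappa\Tr Xp$ for each traceless pay-off $X$. The arbiter's own count is known exactly. This rule is fair, because $e_{ii}$ is orthogonal to $U_g$ for $g\neq0$, each $q_j$ has constant diagonal, and
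\[
\sum_j(\Tr U_gq_j)\,q_j=\frac{K^2-1}{K^2}\,U_g\qquad(g\ne0).
\]
Each $p-1/K$ lies in $W$, so the squares of the players' payments add up to $\kappa^2(1-1/K)$. The noise is $\kappa^2(1-1/K)-(2K-1)/K=\kappa=\NC/K$.

The full game, with $M=K^2$ and $\NC=K(K^2-1)$, attains (\ref{noise1}) in every round. Use the standard coherent-state measurement $\Pi(dz)=\dim\mathcal H_n\,(zz^\dagger)^{\otimes n}dz$, where $dz$ is the uniform probability measure on unit vectors. Its integral is the symmetriser $P_n$, and
\[
P_{n+1}=\frac1{n+1}\Big(1+\sum_{i\le n}F_{i,n+1}\Big)(P_n\otimes\one).
\]
Tracing the last factor against a traceless $X$ gives $\int(n+K)\,z^\dagger Xz\;\Pi(dz)=\pi(X)$. So the payment $(n+K)z^\dagger Xz$ is fair. By (\ref{casimir}) its noise, in every state, is
\begin{equation}\label{full}
\frac{(n+K)^2(K-1)}K-\frac{n(n+K)(K-1)}K=(n+K)(K-1).
\end{equation}

\subsection{The classical limit}

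For the game of Theorem \ref{T2}, the coefficient of $n$ in (\ref{noise1}) is only of order $1/K$. We now show that the noise per round is bounded below in terms of $t=M/K>1$ alone.

For $z\in\mathbb C^K$ let $\Gamma_{ab}(z)=z^\dagger X_aX_bz$. This is the Gram matrix of the vectors $X_az$, so it is positive semidefinite and has rank at most $K$. For unit $z$, the expectations of $\Delta_{ab}$ in the state $z^{\otimes n}$ form a positive semidefinite matrix $\mathcal N$. By (\ref{Delta}),
\[
\mathcal N-\overline{\mathcal N}=n(\overline\Gamma-\Gamma).
\]
If $0\le R\le b$ for a constant $b$, it follows that $n\Tr R(\overline\Gamma-\Gamma)\le b\Tr\mathcal N$.

Now let $z$ have independent standard complex Gaussian entries. Its direction is uniform and independent of $|z|^2$, which has mean $K$. Averaging coherent states over the direction gives $\tau_n$. Since $\Gamma$ is quadratic in $z$, every measurable choice $0\le R(z)\le b$ satisfies
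\begin{equation}\label{test}
\nu_n(V)\ge\frac n{bK}\,\E\Tr R(\overline\Gamma-\Gamma).
\end{equation}

Fix $y>0$ and put $Q=y(y+\Gamma)^{-1}$. We use Gaussian integration by parts, $\E[\bar z_kf]=\E[\partial f/\partial z_k]$, which applies because $Q$ is smooth with polynomially bounded derivatives. We have
\[
\Tr Q\overline\Gamma=\sum_{a,b}Q_{ab}\,z^\dagger X_aX_bz,\qquad
\frac{\partial Q_{ab}}{\partial z_k}=-\frac1y\sum_{c,d}Q_{ac}\,(z^\dagger X_cX_d)_k\,Q_{db}.
\]
Together with $\Tr X_aX_b=\delta_{ab}$ this gives
\begin{equation}\label{ibp}
\E\Tr Q\overline\Gamma=\E\Tr Q-\frac1y\,\E J,\qquad
J=\sum_{a,b,c,d}Q_{ac}Q_{db}\,z^\dagger X_cX_dX_aX_bz .
\end{equation}

To bound $J$, diagonalise $Q=\sum_i\sigma_iw_iw_i^\dagger$ and set $Z_i=\sum_a(w_i)_aX_a$. The $Z_i$ are orthonormal, with $|Z_iz|^2=w_i^\dagger\Gamma w_i$ and $|Z_i^\dagger z|^2=w_i^\dagger\overline\Gamma w_i$. Then
\[
J=\sum_{i,j}\sigma_i\sigma_j\,z^\dagger Z_i^\dagger Z_jZ_iZ_j^\dagger z=\sum_{k,l,p}A_{klp}A'_{klp},
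\]
where
\[
A_{klp}=\sum_i\sigma_i\overline{(Z_iz)_k}\,(Z_i)_{lp},\qquad
A'_{klp}=\sum_j\sigma_j(Z_j)_{kl}\,(Z_j^\dagger z)_p .
\]
Orthonormality gives $\|A\|^2=\Tr Q^2\Gamma$ and $\|A'\|^2=\Tr Q^2\overline\Gamma$. Hence $|J|\le\frac12\Tr Q^2(\Gamma+\overline\Gamma)$.

Choose $R=Q+Q^2/(2y)$ and $b=1+1/(2y)$. From (\ref{ibp}) and the identity $Q\Gamma=y(1-Q)$ we obtain
\begin{align}
\E\Tr R(\overline\Gamma-\Gamma)
&\ge\E\Tr\Big(Q-\frac1yQ^2\Gamma-Q\Gamma\Big)\nonumber\\
&=\E\Tr(Q^2-Q\Gamma)\ \ge\ M-K-yK .
\end{align}
The last step uses the rank of $\Gamma$. At least $M-K$ eigenvalues of $Q$ equal $1$, and $Q\Gamma\le y$ has rank at most $K$. Inserting this in (\ref{test}) and choosing $2y+1=\sqrt{2t-1}$ gives $\nu_n\ge n\big(t-\sqrt{2t-1}\big)$.

For a comparison, let $t$ be an integer dividing $K$. Split the counters into groups of $t$ and take the full game in each group, so that $M=tK$. The arbiter measures the number $n_i$ of moves in each group and then uses the coherent-state measurement there. By (\ref{full}) the noise is $\sum_i(n_i+t)(t-1)=(n+K)(t-1)$. We collect the results of this section.

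\begin{theorem}\label{T5}
Let $V$ be a game with $M\ge K$ pay-offs, and put $t=M/K$. In every round $n\ge1$,
\[
\nu_n(V)\ge\max\Big\{\frac{n+K}{K(K+1)}\,\NC(V),\ \ n\big(t-\sqrt{2t-1}\big)\Big\}.
\]
The first bound is attained in every round when $M=K^2$. The least first-round noise among games with $2K$ pay-offs is exactly $(2K-1)/(K-1)$. If $t$ is an integer dividing $K$, some game has $\nu_n\le(n+K)(t-1)$ for all $n$.
\end{theorem}

For integers $t\ge2$ dividing $K$, the least asymptotic noise per round thus lies between $t-\sqrt{2t-1}$ and $t-1$. The ratio of these numbers is at most $2+\sqrt3$ and tends to $1$ as $t\to\infty$.

\section{Discussion and Conclusion}

We have established two points. Firstly, the non-commutativity that \cite{Witte} found for $K=2$ does not fade as the game grows. With $2K$ pay-offs its minimum is exactly $K(2K-1)/(K-1)$, more than one unit per pay-off. For any other number of pay-offs the minimum is determined up to a factor that tends to $1$ with $K$, uniformly in that number. The lower bound has a counterpart in every compact simple Lie algebra.

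Secondly, the players can observe this non-commutativity, because it forces noise into every fair payment. With at least $2K$ pay-offs, the mean added variance in round $n$ is at least $(2-\sqrt3)n$, whatever the game and however many counters there are. This limits the speed at which the classical limit is approached.

Several questions remain open. We have not found $\NC_{\min}(K,M)$ exactly for every $M$, and we have not shown Theorem \ref{T4} to be sharp for every Lie algebra. The exact least noise per round is also undetermined. For $2K$ pay-offs, it would be interesting to know whether independent copies of the $su(2)$ game are asymptotically optimal.

\begin{thebibliography}{99}
\bibitem{Meyer} D. A. Meyer, Quantum strategies, Phys. Rev. Lett. 82 (1999) 1052.
\bibitem{EWL} J. Eisert, M. Wilkens and M. Lewenstein, Quantum games and quantum strategies, Phys. Rev. Lett. 83 (1999) 3077.
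\bibitem{Witte} F. M. C. Witte, On pay-off induced quantum games, arXiv:quant-ph/0208171.
\bibitem{WitteG} F. M. C. Witte, Quantum 2-player gambling and correlated pay-off, arXiv:quant-ph/0207085.
\bibitem{BW} A. B\"ottcher and D. Wenzel, The Frobenius norm and the commutator, Linear Algebra Appl. 429 (2008) 1864.
\bibitem{DDVV} J. Ge, F. Li, Z. Tang and Y. Zhou, A survey on the DDVV-type inequalities, arXiv:2402.01085.
\bibitem{Fox} D. J. F. Fox, Sharp commutator bounds on complex simple Lie algebras: the B\"ottcher--Wenzel inequality and the comass of the Cartan 3-form, arXiv:2610.11800.
\bibitem{ORS} M. Omladi\v c, H. Radjavi and K. \v Sivic, On approximate commutativity of spaces of matrices, arXiv:2209.08074.
\bibitem{Kostant} B. Kostant, Eigenvalues of a Laplacian and commutative Lie subalgebras, Topology 3, suppl. 2 (1965) 147.
\bibitem{Weiner} M. Weiner, A gap for the maximum number of mutually unbiased bases, Proc. Amer. Math. Soc. 141 (2013) 1963.
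\bibitem{FJM} M. Fickus, J. Jasper and D. G. Mixon, The Singer--Zauner gap for equiangular tight frames, arXiv:2605.28738.
\bibitem{GM} R. D. Gill and S. Massar, State estimation for large ensembles, Phys. Rev. A 61 (2000) 042312.
\bibitem{XZG} P. Xia, S. Zhou and G. B. Giannakis, Achieving the Welch bound with difference sets, IEEE Trans. Inform. Theory 51 (2005) 1900.
\bibitem{BH} B. G. Bodmann and J. Haas, Achieving the orthoplex bound and constructing weighted complex projective 2-designs with Singer sets, arXiv:1509.05333.
\bibitem{MW} D. McNulty and S. Weigert, Mutually unbiased bases in composite dimensions -- a review, arXiv:2410.23997.
\bibitem{AC} N. Alon and F. R. K. Chung, Explicit construction of linear sized tolerant networks, Discrete Math. 72 (1988) 15.
\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory}, North-Holland, 1982.
\bibitem{Conlon} L. O. Conlon, J. Suzuki, P. K. Lam and S. M. Assad, Efficient computation of the Nagaoka--Hayashi bound for multi-parameter estimation with separable measurements, arXiv:2008.02612.
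\bibitem{Ozawa} M. Ozawa, Uncertainty relations for joint measurements of noncommuting observables, arXiv:quant-ph/0310070.
\bibitem{Das} A. Das, L. O. Conlon, J. Suzuki, S. K. Yung, P. K. Lam and S. M. Assad, Holevo Cram\'er-Rao bound: how close can we get without entangling measurements?, arXiv:2405.09622.
\end{thebibliography}

\end{document}
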